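\documentclass[draftcls,onecolumn]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand{\rank}{\mathsf{rank}}
\newcommand{\Tr}{\mathsf{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Minimum Update Bandwidth for Distributed Storage: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Li, Lin, Chen, Han and Hou that determines the minimum update bandwidth of irregular array codes, together with all bandwidth assignments that reach it. First, we obtain their necessary condition for data retrieval from one dimension count, without entropy. Second, we derive the lower bound and its equality case from a single deletion argument, which replaces their four-case analysis. Third, we attain every optimal assignment by storing polynomial remainders. This construction needs no divisibility condition on the numbers of data symbols, and for $n$ nodes it works over every finite field with at least $n-1$ elements. Last, we use the same tools to reprove their formula for the smallest redundancy at minimum update bandwidth, and to confirm their conjecture on vertical maximum-distance separable (MDS) array codes at rates above one half.
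\end{abstract}

\section{Introduction}\label{sec:intro}

An erasure code lets a distributed storage system survive node failures with little storage overhead, but it creates traffic between the nodes. Symbols move when a failed node is repaired~\cite{dimakis}, and also when stored data are rewritten. The classical measure of the cost of rewriting is the update complexity, which counts the parity symbols that depend on one data symbol~\cite{blaum,xu}. The communication caused by sparse changes has been studied in~\cite{nakkiran,prakash}.

Li, Lin, Chen, Han and Hou~\cite{li} considered rewriting all the data of one node at once. They called the number of symbols that this node must send, averaged over the nodes, the \emph{update bandwidth}. Suppose that node $i$ holds $m_i$ data symbols and that any $k$ of the $n$ nodes determine all the data. Their main theorem~\cite[Theorem~3]{li} gives the minimum update bandwidth as
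\begin{equation}\label{eq:gmin}
\gamma_{\min}=\frac1n\sum_{i=1}^n\left(m_i+(n-k-1)\left\lceil\frac{m_i}{k}\right\rceil\right),
\end{equation}
and describes how the traffic must be divided among the receiving nodes at the minimum.

The proof in~\cite{li}, which is the only one known to us, has three parts. Four lemmas on entropy, mutual information and ranks of block matrices yield a necessary condition on the traffic. The resulting integer program is then solved in four steps, one of which identifies the minimizers through four cases. Finally, when $k$ divides every $m_i$, two layers of MDS codes are combined to attain the bound.

A small example shows why much less is needed. Let $n=4$, $k=2$ and $m_1=3$, and set the data of nodes $2$, $3$ and $4$ to zero. Any two of these nodes must determine the three symbols of node $1$, so together they receive at least three symbols from it. Some node therefore receives at least two. Delete \emph{any} such node. The other two still receive at least three, so the total is at least five. Moreover, the total can be five only if the deleted node receives exactly two, so no node may receive more than two. Fig.~\ref{fig:ex} attains five by treating the data as a polynomial and sending its remainders. The general proof follows the same lines.

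\begin{figure}[t]
\centering
\begin{tabular}{|c|c|c|}
\hline
Node $2$: $f\bmod z^2$ & Node $3$: $f\bmod (z-1)^2$ & Node $4$: $f\bmod (z+1)$\\
\hline\hline
$x_0$ & $x_0-x_2$ & $x_0-x_1+x_2$\\
\hline
$x_1$ & $x_1+2x_2$ & \\
\hline
\end{tabular}
\caption{Five symbols that protect the data $f=x_0+x_1z+x_2z^2$ of node $1$ over $\F_3$. Any two moduli are coprime and have total degree at least three, so any two columns determine $f$.}
\label{fig:ex}
\end{figure}

The ingredients are classical. Deleting coordinates is the argument of Singleton~\cite{singleton}, and Step~1 of the proof of~\cite[Theorem~3]{li} already separates the $k$ smallest messages of a node from the rest. Our observation is that the freedom in choosing what to delete also settles the equality case. When one node holds all the data, the bound on its traffic coincides with the minimum redundancy found by Tosato and Sandell~\cite{tosato}. Polynomial remainder codes are due to Stone~\cite{stone}; see~\cite{yu} for moduli of unequal degrees and~\cite{rt} for powers of linear moduli. Encoding the data of each node separately, and then compressing at the receiving nodes, is the design of~\cite{li}. Our proofs invoke no result of these papers.

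The paper offers the following.
\begin{itemize}
\item We prove \eqref{eq:gmin} and describe all minimizers, for all $1\le k<n$ and all data sizes, from two lemmas of a few lines each.
\item We realize every minimizer by an explicit code over $\F_q$ for every $q\ge n-1$, without the assumption $k\mid m_i$.
\item As applications, we recover the smallest redundancy at minimum update bandwidth~\cite[Theorems~4 and~8]{li}, and prove a conjecture of~\cite{li} in the range $n<2k$.
\end{itemize}

Section~\ref{sec:pre} fixes the model. Section~\ref{sec:nec} proves the necessary condition, Section~\ref{sec:low} the lower bound with its equality case, and Section~\ref{sec:con} the attainability. Section~\ref{sec:red} contains the two applications and is not needed for the main theorem. Section~\ref{sec:end} closes the paper.

\section{Preliminary}\label{sec:pre}

\subsection{Notation}

Let $[n]\triangleq\{1,\dots,n\}$, and let $\F_q$ be the field with $q$ elements. We fix integers $1\le k<n$ and a nonzero vector $\mathbf m=[m_1\ \dots\ m_n]^{\Tr}$ of nonnegative integers. Put
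\[
t_i\triangleq\lceil m_i/k\rceil,\qquad w_i\triangleq kt_i-m_i,
\]
so that $0\le w_i<k$. Throughout, $\gamma_{\min}$ denotes the number in \eqref{eq:gmin}.

\subsection{Irregular array code}

In an irregular array code over $\F_q$~\cite{tosato,li}, node $j\in[n]$ stores an arbitrary data vector $\mathbf x_j\in\F_q^{m_j}$ and a parity vector
\[
\mathbf p_j=\sum_{i=1}^n\mathbf M_{i,j}\mathbf x_i\in\F_q^{p_j},
\]
where the matrices $\mathbf M_{i,j}$ are fixed. The redundancy of the code is $\sum_jp_j$. It is an \emph{$(n,k,\mathbf m)$ code} if every set of $k$ nodes determines all data vectors, while some set of $k-1$ nodes does not.

\subsection{Update bandwidth}

When $\mathbf x_i$ changes by $\Delta\mathbf x_i$, node $i$ sends $\mathbf A_{i,j}\Delta\mathbf x_i$ to each node $j\ne i$, where $\mathbf M_{i,j}=\mathbf B_{i,j}\mathbf A_{i,j}$. Node $j$ multiplies this message by $\mathbf B_{i,j}$ and adds the result to $\mathbf p_j$. The least possible length of the message is
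\[
\gamma_{i,j}\triangleq\rank(\mathbf M_{i,j}).
\]
Indeed, $\mathbf A_{i,j}$ needs at least that many rows, and it suffices to let the columns of $\mathbf B_{i,j}$ be a basis of the column space of $\mathbf M_{i,j}$. The \emph{update bandwidth} of the code is $\gamma\triangleq\frac1n\sum_{i}\sum_{j\ne i}\gamma_{i,j}$.

\section{Necessary condition for data retrieval}\label{sec:nec}

In this section, we bound the $\gamma_{i,j}$ from below by setting part of the data to zero.

\begin{lemma}\label{le:dim}
If the nodes in $\cS\subseteq[n]$ determine all data vectors, then for every $\cE\subseteq[n]\setminus\cS$,
\begin{equation}\label{eq:dim}
\sum_{i\in\cE}m_i\le\sum_{j\in\cS}\min\Big\{p_j,\ \sum_{i\in\cE}\gamma_{i,j}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Set $\mathbf x_i=\mathbf 0$ for $i\notin\cE$. A node $j\in\cS$ then holds only $\sum_{i\in\cE}\mathbf M_{i,j}\mathbf x_i$, which ranges over a space of dimension at most $\min\{p_j,\sum_{i\in\cE}\gamma_{i,j}\}$. The linear map from $(\mathbf x_i)_{i\in\cE}$ to the contents of $\cS$ is injective, so comparing dimensions gives \eqref{eq:dim}.
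\end{proof}

For $|\cS|=k$, the choices $\cE=\{i\}$ and $\cE=[n]\setminus\cS$ give the two inequalities of~\cite[Theorem~2]{li}. The main theorem uses only the first, which says that the numbers $\gamma_{i,j}$ of a code are feasible in the following sense.

\begin{definition}
An \emph{assignment} is a family $(g_{i,j})_{i\ne j\in[n]}$ of nonnegative integers. Its \emph{row} $i$ is $(g_{i,j})_{j\ne i}$, its \emph{column} $j$ is $(g_{i,j})_{i\ne j}$, and its \emph{bandwidth} is $\frac1n\sum_i\sum_{j\ne i}g_{i,j}$. It is \emph{feasible} if, for every $i$, any $k$ entries of row $i$ sum to at least $m_i$. A feasible assignment of least bandwidth is \emph{optimal}.
\end{definition}

\section{Lower bound for update bandwidth}\label{sec:low}

Feasibility constrains each row separately. The next lemma gives both the bound for one row and the case of equality.

\begin{lemma}\label{le:del}
Let $N\ge k\ge1$ and $t=\lceil m/k\rceil$. If any $k$ of the integers $g_1,\dots,g_N$ sum to at least $m$, then
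\[
g_1+\dots+g_N\ge m+(N-k)t.
\]
The inequality is strict if $N>k$ and some $g_j$ exceeds $t$.
\end{lemma}

\begin{proof}
Since $k(t-1)<m$, fewer than $k$ terms are smaller than $t$. We can therefore delete $N-k$ terms that are each at least $t$, and the remaining $k$ terms sum to at least $m$. If $N>k$ and some term exceeds $t$, let it be one of those deleted.
\end{proof}

We can now prove the main theorem, which is~\cite[Theorem~3]{li}.

\begin{theorem}[Minimum update bandwidth]\label{th:main}
The least bandwidth of a feasible assignment is $\gamma_{\min}$. In particular, $\gamma\ge\gamma_{\min}$ for every code in which any $k$ nodes determine the data. An assignment is optimal if, and only if, the following holds for every $i\in[n]$.
\begin{enumerate}
\item When $k<n-1$: the $w_i$ smallest entries of row $i$ sum to $w_i\lfloor m_i/k\rfloor$, and its other entries all equal $\lceil m_i/k\rceil$.
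\item When $k=n-1$: the entries of row $i$ sum to $m_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a row and drop the index $i$. By Lemma~\ref{le:del} with $N=n-1$, a feasible row has sum at least
\[
m+(n-k-1)t=(n-1)t-w.
\]
This sum is attained by every row of the form
\begin{equation}\label{eq:rows}
g_j=t-d_j,\qquad d_j\ge0,\qquad \sum_jd_j=w,
\end{equation}
and such a row is feasible because any $k$ of its entries sum to at least $kt-w=m$. To obtain one, let $w$ of the $d_j$ be $1$ and the others $0$; the entries are nonnegative since $w>0$ implies $t\ge1$. Averaging over the rows gives $\gamma_{\min}$, and Lemma~\ref{le:dim} gives the claim for codes.

If $k=n-1$, feasibility says only that the row sum is at least $m$, whence 2). If $k<n-1$, Lemma~\ref{le:del} shows that an optimal row has no entry above $t$, so the optimal rows are exactly those in \eqref{eq:rows}. This is a restatement of 1), because at most $w$ of the integers $d_j$ are nonzero and $wt-w=w\lfloor m/k\rfloor$.
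\end{proof}

\section{Explicit construction of MUB codes}\label{sec:con}

Following~\cite{li}, we call an $(n,k,\mathbf m)$ code with $\gamma=\gamma_{\min}$ a \emph{minimum update bandwidth (MUB) code}.

Let $q\ge n-1$ and let $(g_{i,j})$ be any optimal assignment. For each $i$, choose distinct elements $a_{i,j}\in\F_q$, $j\ne i$, and read $\mathbf x_i$ as the coefficient vector of a polynomial $f_i(z)$ of degree less than $m_i$. The parity vector of node $j$ is the list of remainders
\begin{equation}\label{eq:rem}
\mathbf r_{i,j}\triangleq f_i(z)\bmod(z-a_{i,j})^{g_{i,j}},\qquad i\ne j,
\end{equation}
each stored as a vector of $g_{i,j}$ coefficients.

\begin{theorem}\label{th:code}
The code \eqref{eq:rem} is an $(n,k,\mathbf m)$ MUB code with $\gamma_{i,j}=g_{i,j}$ for all $i\ne j$.
\end{theorem}

\begin{proof}
Suppose that the nodes of a $k$-set $\cS$ hold only zeros. Then $f_i=0$ for $i\in\cS$. For $i\notin\cS$, the polynomial $f_i$ is divisible by $\prod_{j\in\cS}(z-a_{i,j})^{g_{i,j}}$, whose degree is at least $m_i$ by feasibility, so again $f_i=0$. By linearity, any $k$ nodes determine the data.

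Clearly $\gamma_{i,j}\le g_{i,j}$, and equality holds throughout because $\gamma\ge\gamma_{\min}$. Finally, some set of $k-1$ nodes fails to determine the data. This is trivial for $k=1$. For $k>1$ it follows from Theorem~\ref{th:main}, since replacing $k$ by $k-1$ strictly increases \eqref{eq:gmin}.
\end{proof}

This completes the proof that $\gamma_{\min}$ is the minimum update bandwidth for every $\mathbf m$.

\textbf{Remark.} Theorem~\ref{th:main} holds over every finite field, but attainability requires some condition on $q$. For $n=5$ and $k=m_1=2$, an MUB code needs four maps $\mathbf M_{1,j}$ of rank one on $\F_q^2$ with distinct kernels, and $\F_2^2$ has only three one-dimensional subspaces.

\section{Code redundancy of MUB codes}\label{sec:red}

The two applications in this section come from looking at the columns of an assignment. Put $r\triangleq n-k$.

\subsection{Smallest code redundancy}

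We compress the remainders at each node, as in~\cite{li}, but use transposed remainder maps for the purpose. The field size then does not grow with $\mathbf m$. Given an assignment, let $\rho_j$ be the sum of the $r$ largest entries of column $j$.

\begin{theorem}\label{th:red}
Let $q\ge n-1$. Every optimal assignment is realized by an MUB code with $p_j=\rho_j$ for all $j$. If $k<n-1$ and $k\mid m_i$ for all $i$, then every MUB code has $\gamma_{i,j}=m_i/k$ and $p_j\ge\rho_j$. In that case, with $m_1\ge\dots\ge m_n$, the smallest redundancy of an MUB code is
\begin{equation}\label{eq:red}
\sum_{j=1}^n\rho_j=\frac{n-1}{k}\sum_{i=1}^{r}m_i+\frac rk\,m_{r+1}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\mathbf H_{i,j}$ be the $g_{i,j}\times\rho_j$ matrix of the map $h\mapsto h\bmod(z-a_{j,i})^{g_{i,j}}$ on polynomials of degree less than $\rho_j$. In place of the list \eqref{eq:rem}, let node $j$ store
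\[
\mathbf p_j=\sum_{i\ne j}\mathbf H_{i,j}^{\Tr}\mathbf r_{i,j}.
\]
Suppose that the nodes of an $r$-set $\cE$ are erased, and let $j\notin\cE$. Since $\sum_{i\in\cE}g_{i,j}\le\rho_j$, the Chinese remainder theorem shows that $h\mapsto(\mathbf H_{i,j}h)_{i\in\cE}$ is surjective, so its transpose is injective. The terms of $\mathbf p_j$ with $i\notin\cE$ are known from the surviving data. After subtracting them, we can therefore solve for $(\mathbf r_{i,j})_{i\in\cE}$. Thus any $k$ nodes recover their lists \eqref{eq:rem}, and the proof of Theorem~\ref{th:code} applies.

Now let $k<n-1$ and $k\mid m_i$ for all $i$. Then $w_i=0$, so an MUB code has $\gamma_{i,j}=m_i/k$ by Theorem~\ref{th:main}. Apply \eqref{eq:dim} to an $r$-set $\cE$ and its complement $\cS$. Each of the $k$ terms on the right is at most $1/k$ times the left side, so all of them equal this value. Hence $p_j\ge\sum_{i\in\cE}\gamma_{i,j}$ whenever $j\notin\cE$, that is, $p_j\ge\rho_j$. Finally, $k\rho_j$ equals $\sum_{i\le r+1}m_i-m_j$ for $j\le r$ and $\sum_{i\le r}m_i$ for $j>r$. Summing over $j$ gives \eqref{eq:red}.
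\end{proof}

\subsection{Vertical MDS array codes}

An $(n,k,\mathbf m)$ code is a \emph{vertical MDS array code} if every node holds $m$ data symbols and $p=rm/k$ parity symbols. It is conjectured in~\cite[Section~V-A]{li} that, when $k\nmid n$, such a code can be an MUB code only if $k\mid m$. Applying Lemma~\ref{le:del} to columns proves this at rates above one half.

\begin{corollary}\label{co:vert}
If $n<2k$ and a vertical MDS array code is an MUB code, then $k\mid m$.
\end{corollary}

\begin{proof}
Let $t=\lceil m/k\rceil=\lceil p/r\rceil$. For an $r$-set $\cE$ and its complement $\cS$, the left side of \eqref{eq:dim} is $kp$, and each of the $k$ terms on the right is at most $p$. Hence any $r$ entries of a column of $(\gamma_{i,j})$ sum to at least $p$. By Lemma~\ref{le:del}, with $(r,p)$ in place of $(k,m)$, every column has sum at least $p+(k-1)t$. The average column sum is $\gamma_{\min}=m+(r-1)t$. Subtracting gives $(r-k)(t-m/k)\ge0$, and $r<k$ forces $t=m/k$.
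\end{proof}

\section{Conclusion}\label{sec:end}

The minimum update bandwidth can be found one node at a time. Setting the other data to zero gives a constraint on one row of integers (cf.~Lemma~\ref{le:dim}). Deleting large entries from that row gives the minimum and all minimizers (cf.~Theorem~\ref{th:main}), and polynomial remainders realize each of them (cf.~Theorem~\ref{th:code}). We have not revisited the comparison in~\cite{li} with the unconstrained minimum redundancy, nor its results on update complexity and repair bandwidth.

Two questions are left open here.
\begin{enumerate}
\item What is the smallest redundancy of an MUB code when $k<n-1$ and some $m_i$ is not divisible by $k$? This was asked in~\cite{li}, and Theorem~\ref{th:red} gives only an upper bound.
\item For which $(n,k,\mathbf m)$ do MUB codes exist over a given field with fewer than $n-1$ elements?
\end{enumerate}

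\end{document}
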